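\documentclass{amsart}
\usepackage{amssymb,bm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ba}{\bm\alpha}
\newcommand{\bb}{\bm\beta}
\newcommand{\be}{\bm\eta}
\newcommand{\bd}{\bm\delta}
\newcommand{\CFh}{\widehat{CF}}

\begin{document}
\title{Satellite knots, immersed curves, and triangle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Hanselman proved that the $UV=0$ knot Floer complex of a satellite is computed by the diagram in which the immersed curve of the companion is laid over a bordered diagram of the pattern. We give a short proof, for patterns of any genus and with local systems and gradings. The immersed diagram is compared with an ordinary Heegaard diagram of the satellite by counting triangles. The cycle that defines this map comes from the hat theory, and the map can be tested for being an equivalence on two arcs in the punctured torus. The argument needs no bordered invariants of immersed diagrams and no counts of boundary degenerations.
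\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bordered Floer homology \cite{LOT18} is a standard tool for computing the effect of satellite operations on knot Floer complexes. When the boundary is a torus, Hanselman, Rasmussen and Watson \cite{HRW24} turned the bordered invariant into an immersed multicurve. Chen and Hanselman \cite{CH23} then showed that this multicurve can serve as an attaching curve in a Heegaard diagram for a satellite, extending work of Chen \cite{Che23} on $(1,1)$ patterns. This paper gives a shorter proof of their theorem.

\subsection{Satellite knots and immersed curves}

Let $\F=\Z/2$ and $\cR=\F[U,V]/(UV)$. A doubly pointed bordered diagram $\cH_{w,z}$ for a pattern $P$ contains a punctured torus around its two $\alpha$-arcs. Replacing the arcs by a multicurve $\gamma$ in this torus gives the \emph{pairing diagram} $\cH_{w,z}(\gamma)$.

\begin{thm}[Chen--Hanselman]\label{thm:main}
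Let $\cH_{w,z}$ be a doubly pointed bordered Heegaard diagram for a pattern $P$, and let $\gamma$ be an admissible representative of the immersed multicurve $\alpha_K$ of a knot $K\subset S^3$. For a generic almost complex structure, $CFK_\cR(\cH_{w,z}(\gamma))$ is bigraded homotopy equivalent to $CFK_\cR(P(K))$.
\end{thm}

\begin{rmk}
Admissibility is recalled in Definition \ref{def:adm}. In \cite{CH23} the multicurve is assumed to be $z$-passable. Such multicurves are admissible by definition, so the hypothesis here is no stronger. The complex is defined in Section \ref{sec:curves} and its bigrading in Section \ref{sec:gr}. That the bigrading is well defined is part of what we prove.
\end{rmk}

\subsection{Strategy of the proof}

The proof in \cite{CH23} drills out the pattern and develops bordered invariants for immersed diagrams. To recover the complex over $\cR$, these invariants must be extended across the basepoint, which requires parity counts of boundary degenerations with corners. Two pairing theorems, handleslide invariance and a separate comparison of gradings then complete the argument.

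We keep $w$ and $z$ in the diagram throughout. Let $\bd$ be the attaching curves of a Heegaard diagram of the exterior of $K$. Putting $\bd$ in place of $\gamma$ gives an ordinary diagram for $P(K)$. There are three steps.

First, neither $\gamma$ nor $\bd$ separates $w$ from $z$. A disk between them that covers a basepoint therefore has weight $UV=0$. So any cycle $\theta$ in the \emph{hat} complex of this pair defines, by counting triangles, a chain map over $\cR$ between the two knot complexes.

Second, this map is an equivalence as soon as it is a quasi-isomorphism modulo $(U,V)$. There we filter by multiplicities outside the torus. The pattern disappears from the associated graded map, and only the pairing with two arcs remains.

Third, if $\bd$ comes from a nice diagram, then cycles $\theta$ are module maps from the dual of the type D structure of $\gamma$ to a type A module. The duality theorem of \cite{LOT11} supplies one that is a quasi-isomorphism.

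\subsection{Further discussion}

Besides standard holomorphic curve analysis, we quote three results about the hat theory: the classification of \cite{HRW24}, the description of nice diagrams in \cite{LOT18}, and the duality of \cite{LOT11}. From \cite{CH23} we take only definitions. We do not recover its bordered invariants of immersed diagrams or its closed formula for the index.

Several ideas have earlier sources. The cycle $\theta$ is a Yoneda element in the sense of Auroux's interpretation of bordered Floer homology \cite{Aur10}, and Figure \ref{fig:Q} is modelled on the Auroux--Zarev diagram. Cohen \cite{Coh23} and Cohen--Guth \cite{CG25} relate triangle counts to composition of bordered morphisms, the latter also for $(1,1)$ satellites. Our count of bigons adapts the first pairing theorem of \cite{CH23}, which uses the method of Sarkar and Wang \cite{SW10}. Our finger moves are a variant of the $z$-adjacency of \cite{CH23}.

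\subsection{Organization}

Section \ref{sec:floer} sets up the Floer theory. Section \ref{sec:compare} carries out the first two steps and Section \ref{sec:nice} the third. Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Floer complexes of immersed diagrams}\label{sec:floer}

This section fixes definitions and records the analytic facts that we use.

\subsection{Pairing diagrams}

Let $\cH_{w,z}$ have genus $g$, arcs $\alpha^a_1,\alpha^a_2$, and circles $\ba$ and $\bb$. Cap its boundary with a disk $Q$ to obtain a closed surface $\Sigma$. Write $\Sigma=T\cup S$, where $T=Q\cup B_1\cup B_2$ and $B_j$ is a thin band around $\alpha_j^a$. Then $T$ is a one-holed torus that $\bb$ meets in cocores of the bands, and $S$ contains $\ba$, $w$ and $z$.

Let $X$ be the exterior of $K$, bordered so that gluing it to the solid torus produces $P(K)$. This identifies $T$ with $\partial X$ minus a disk. Let $\lambda\in H_1(T)$ be the Seifert longitude.

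A representative of $\alpha_K$ is a collection $\gamma=(\gamma_0,\dots,\gamma_r)$ of primitive immersed circles in $T$ with local systems $E_i$. We have $[\gamma_0]=\lambda$ and $[\gamma_i]=0$ for $i>0$ \cite{HRW22}. All complexes below split over components and over summands of local systems, so we take each $E_i$ to be indecomposable. The pairing diagram is $(\Sigma,\gamma\cup\ba,\bb,w,z)$.

\begin{defn}\label{def:adm}
A path in $\gamma$ is \emph{on track} if it lifts to the circle parametrizing a component. We call $\gamma$ \emph{admissible} if no nonzero nonnegative domain in $T$ that vanishes along $\partial T$ is bounded by an on-track path whose two ends are the same point of $T$.
\end{defn}

\subsection{Holomorphic curves}\label{sec:curves}

We use the cylindrical formulation \cite{Lip06}, on a closed surface that contains $T$ and has $w,z\notin T$. An \emph{attaching set} is either a cut system, or a cut system of the complement of $T$ together with an admissible multicurve in $T$. In both cases $w$ and $z$ lie in the same component of its complement.

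The differential of $CF_\cR(L_0,L_1)$ counts embedded holomorphic curves of index one whose boundary is on track. They are weighted by $U^{n_w}V^{n_z}$ and by parallel transport. The oriented boundary of a domain runs along $L_0$ from the input to the output. Counting triangles of index zero in the same way defines
\[
m_2\colon CF_\cR(L_0,L_1)\otimes CF_\cR(L_1,L_2)\to CF_\cR(L_0,L_2).
\]
The complex in Theorem \ref{thm:main} is $CF_\cR(\gamma\cup\ba,\bb)$. Exchanging the two sets dualizes a complex, and we shall work with the dual
\[
\cC(\gamma)=CF_\cR(\bb,\gamma\cup\ba).
\]

Index theory, transversality and gluing concern bundles pulled back to the source, so they are the same for on-track curves as for embedded attaching circles. Gromov compactness also holds for immersed boundary conditions \cite{CEL10}. We use the following consequences.

The domain of a holomorphic curve is nonnegative, and the curve avoids regions of multiplicity zero. Every domain $B$ has a Maslov index $\mu(B)$, written $\operatorname{ind}(B)$ in \cite{CH23}. It is additive, it equals $2$ on the whole surface, and it ignores constant coordinates outside the support of $B$. An embedded curve with source $Z$, of degree $d$ over a $k$-gon, has
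\begin{equation}\label{eq:index}
\mu(B)=\tfrac{4-k}{2}\,d-\chi(Z)+2e(B)\qquad(k=2,3),
\end{equation}
where $e$ is the Euler measure. Finally, a component of degree one is a Floer bigon or triangle in the surface itself. For every generic almost complex structure, the rigid ones are counted by convex immersed polygons \cite[Section 13]{Sei08}.

\begin{lem}\label{lem:chain}
Suppose that every nonnegative periodic domain with $n_wn_z=0$, involving at most one component of each multicurve, is zero. Then the counts above are finite, $\partial^2=0$, and $m_2$ is a chain map.
\end{lem}

\begin{proof}
Only classes with $n_wn_z=0$ contribute, so finiteness follows from the hypothesis as usual. The identities follow once we exclude limits in which components with nonzero domain lie over a single point of the polygon. The sum of the domains of these components is nonnegative and has boundary on one attaching set. It therefore has $n_w=n_z$, and so $n_w=n_z=0$.

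For a cut system this forces the domain to vanish. Otherwise the domain is supported in $T$. Its boundary is a limit of on-track paths whose ends converge to one point of $T$, so it vanishes by admissibility.
\end{proof}

\subsection{The bigrading}\label{sec:gr}

For a domain $B$ from $x$ to $y$, set
\begin{equation}\label{eq:gr}
gr_w(x)-gr_w(y)=\mu(B)-2n_w(B),\qquad gr_z(x)-gr_z(y)=\mu(B)-2n_z(B).
\end{equation}
We say that a complex is \emph{bigraded} if these equations are consistent. As in \cite[Section 3.3]{CH23}, the absolute gradings are normalized by the rank one homologies at $(U,V)=(1,0)$ and $(0,1)$. A relatively bigraded equivalence automatically respects this normalization.

No ordinary domain joins generators on different components of $\gamma$, so \eqref{eq:gr} leaves some shifts undetermined. We fix them with \emph{grading arrows}, in the manner of \cite{HRW22}. For each $i>0$, an arrow is an immersed path in $T$ from $\gamma_0$ to $\gamma_i$, tangent to both at its ends and labelled by an integer. Holomorphic curves ignore the arrows. In grading computations the boundary path of a domain may run along them, and each passage adds the label, with sign, to the index.

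We prove Theorem \ref{thm:main} for a choice of arrows that does not depend on the pattern. In particular \eqref{eq:gr} holds for all ordinary domains, as \cite{CH23} requires. Taking $P$ to be the core shows that these arrows recover the bigrading of $CFK_\cR(K)$.

\subsection{Adding tubes}

Given disjoint embedded circles $\be$, let $\be'$ be small Hamiltonian translates. Each circle and its translate bound two thin bigons from a point $\Theta^+$ to a point $\Theta^-$. We write $\Theta$ for the tuple of points $\Theta^+$.

\begin{lem}\label{lem:tube}
Attach tubes with belt circles $\be$ to one region of a diagram. If the necks are long enough, then $x\mapsto x\times\Theta$ is a chain map $CF_\cR(L_0,L_1)\to CF_\cR(L_0\cup\be,L_1\cup\be')$.
\end{lem}

\begin{proof}
This is the one-handle map; see \cite[Proposition 6.4]{OS04}, \cite[Proposition 5.2]{Zem19} and \cite[Section 6]{Zem21}. We recall the argument for one tube, to show that the immersion plays no role.

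A class from $x\times\Theta^+$ to $y\times\Theta^\pm$ restricts to a class $B$ on the original surface. Its index is $\mu(B)$ for $\Theta^+$ and $\mu(B)+1$ for $\Theta^-$. Stretching the necks produces a broken curve in the class $B$, with no boundary degenerations by the proof of Lemma \ref{lem:chain}. So $\mu(B)\ge0$, with equality only for $B=0$. The $\Theta^-$ terms are thus the two thin bigons, which cancel.

For the $\Theta^+$ terms, the limit is a rigid curve in the class $B$, matched at interior points with a curve in the tube. The cited results show that the number of matching curves in the tube is odd. That count does not involve the original diagram.
\end{proof}

\section{The comparison map}\label{sec:compare}

In this section we reduce the comparison of two complexes over $\cR$ to a condition that involves the pattern only through the arcs $\bb\cap T$.

\subsection{Comparison cycles}

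Let $F_0$ be a surface of genus $h\geq0$ with one boundary circle and a cut system $\be$. Let $F$ be the boundary sum of $T$ and $F_0$ along an arc disjoint from $\bb$. Then $\Sigma^+=F\cup S$ is $\Sigma$ with $h$ tubes added.

Let $\bd$ be a cut system of $F$ or, if $h=0$, an admissible multicurve with grading arrows. On $\Sigma^+$ put
\[
\cC(\bd)=CF_\cR(\bb\cup\be,\ \bd\cup\ba'),
\]
where $\ba'$ is a small translate of $\ba$. For $h=0$ this agrees with the earlier notation after a small isotopy.

A \emph{domain in $F$} will always vanish along $\partial F$. Counting curves with such domains defines complexes $\CFh$ over $\F$. For a cycle $\theta\in\CFh(\gamma\cup\be',\bd)$ and an arc $b$ of $\bb\cap T$, we obtain a map
\[
f^b_\theta\colon\CFh(b,\gamma)\to\CFh(b\cup\be,\bd),\qquad y\mapsto m_2(y\times\Theta,\theta).
\]

\begin{defn}
We call $\theta$ a \emph{comparison cycle} if the following hold for every generic almost complex structure.
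\begin{itemize}
\item[(C1)] Inclusion induces an isomorphism $H_1(T)/\langle\lambda\rangle\cong H_1(F)/\langle\be,\bd\rangle$.
\item[(C2)] No nonzero nonnegative periodic domain in $F$ has boundary on $\be,\be',\gamma,\bd$, if it uses no arrows and at most one component of each multicurve.
\item[(C3)] Any two generators in $\theta$ are joined by a domain in $F$ of index zero. Every periodic domain in $F$ based at one of them has index zero.
\item[(C4)] The map $f_\theta^b$ is a quasi-isomorphism for every arc $b$ of $\bb\cap T$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:compare}
If there is a comparison cycle and $\cC(\bd)$ is bigraded, then $\cC(\gamma)$ is bigraded, and the two are bigraded homotopy equivalent.
\end{prop}

When $h>0$, the almost complex structure for $\cC(\gamma)$ is taken to be split near the feet of the tubes. When $h=0$, both complexes may be defined with arbitrary generic structures.

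\subsection{Proof of Proposition \ref{prop:compare}}

Consider the triple on $\Sigma^+$ given by
\[
L_0=\bb\cup\be,\qquad L_1=\gamma\cup\be'\cup\ba,\qquad L_2=\bd\cup\ba'.
\]

\textbf{Step 1: periodic domains.} By (C1),
\[
H_1(\Sigma^+)/\langle\be,\bd,\ba\rangle=H_1(\Sigma)/\langle\lambda,\ba\rangle\cong\Z^g.
\]
The components of $\gamma$ vanish in this group. The circles $\bb$ form a basis of it, since the quotient by them is the first homology of the solid torus modulo its longitude.

It follows that any three generators are the corners of a triangular domain, if arrows are allowed. It also follows that no periodic domain has boundary on $\bb$. Every periodic domain is therefore a sum of a multiple of $\Sigma^+$, differences of thin bigons, and a periodic domain in $F$ for the pair $(\gamma\cup\be',\bd)$. By (C2), Lemma \ref{lem:chain} applies.

\textbf{Step 2: the chain map.} The subsurface $S$ minus the curves $\ba\cup\ba'$ and their thin bigons is connected, and it contains $w$, $z$ and $\partial F$. So only domains vanishing there contribute to $CF_\cR(L_1,L_2)$. These are the domains in $F$ and the thin bigons, and the latter cancel in pairs. Hence $\theta\times\Theta$ is a cycle over $\cR$. By Lemmas \ref{lem:chain} and \ref{lem:tube},
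\[
\Phi\colon\cC(\gamma)\to\cC(\bd),\qquad\Phi(x)=m_2(x\times\Theta,\ \theta\times\Theta)
\]
is a chain map over $\cR$.

\textbf{Step 3: gradings and a filtration.} Mark a point $q$ in each component of $S\setminus(\bb\cup\ba\cup\ba')$ that is not inside a thin bigon, and put
\[
\ell(B)=\sum_q\bigl(n_q(B)-n_z(B)\bigr).
\]
Let $\varphi$ be one of the additive functions $\mu-2n_w$, $\mu-2n_z$ and $\ell$. By Step 1 and (C3), $\varphi$ takes the same value on any two triangular domains that have the same corners, if these include $x\times\Theta$ and a generator of $\theta\times\Theta$. It also vanishes on the index zero domains joining generators of $\theta$.

There is a function $G$ on the generators of $\cC(\bd)$ with $\varphi(B)=G(y)-G(y')$ for every domain $B$ from $y$ to $y'$. For the first two choices of $\varphi$ this is the hypothesis, and for $\ell$ it follows from Step 1. Given a generator $x$ of $\cC(\gamma)$, choose a triangular domain $\psi$ from $x\times\Theta$ and a generator of $\theta\times\Theta$ to some $y$, and define
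\[
G(x)=G(y)+\varphi(\psi).
\]
By the previous paragraph this is independent of the choices. A domain $B$ from $x$ to $x'$ extends over the tubes without changing $\varphi$, and juxtaposing it with a triangle gives $G(x)-G(x')=\varphi(B)$.

The first two choices of $\varphi$ show that $\cC(\gamma)$ is bigraded and that $\Phi$ preserves the bigrading.

\textbf{Step 4: the associated graded map.} Set $U=V=0$. Every domain that is counted now has $n_z=0$, and hence $\ell\ge0$. So the third choice of $\varphi$ makes $\Phi$ a filtered map of finite-dimensional filtered complexes.

A counted domain with $\ell=0$ vanishes on $S$ outside the thin bigons. A curve representing it is the disjoint union of a curve in $F$ and components near $\ba$. For the differentials the latter are constant. For $\Phi$ they are the small triangles that move a point of $\bb\cap\ba$ to the nearest point of $\bb\cap\ba'$, and each is counted once.

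A generator of either complex has exactly one coordinate on an arc $b$ of $\bb\cap T$, and a curve with $\ell=0$ does not change $b$. The associated graded map of $\Phi$ is therefore a direct sum of maps $f^b_\theta$, indexed by the arc $b$ and the coordinates in $S$. By (C4), $\Phi$ is a quasi-isomorphism modulo $(U,V)$.

The cone of $\Phi$ is a finitely generated free bigraded complex over $\cR$. Cancel the unit entries of its differential one at a time. What remains has zero differential modulo $(U,V)$ and is acyclic modulo $(U,V)$, so it is zero. Hence $\Phi$ is a homotopy equivalence. \qed

\section{A comparison cycle for the knot exterior}\label{sec:nice}

We now construct a comparison cycle between a convenient representative of $\alpha_K$ and a nice diagram of the exterior.

\subsection{Curves and type D structures}

Draw $Q$ as a rectangle with the feet $0,1,2,3$ of the bands on its north edge, from west to east. The band $B_1$ joins $0$ to $2$, and $B_2$ joins $1$ to $3$. The torus algebra $\cA$ has idempotents $\iota_1,\iota_2$, one for each band, and chords $[p,q]$ for $p<q$. The nonzero products of chords are $[p,q][q,s]=[p,s]$.

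A multicurve can be homotoped to consist of parallel \emph{strands} through the bands, joined by embedded \emph{cups} in $Q$. Each cup runs south from a foot $p$, then east, then north to a foot $q>p$. The associated type D structure has a copy of the fibre of the local system for each strand. A cup from strand $n$ to strand $n'$ contributes an arrow $n\to[p,q]\otimes n'$, weighted by parallel transport. This is the convention of \cite[Section 4]{CH23}. Let $N=\bigoplus_iN_i$ be the type D structure of $\alpha_K$, split by components.

\begin{thm}[{\cite[Sections 1, 3 and 4]{HRW24}}]\label{thm:HRW}
This construction is a bijection from multicurves with local systems, up to homotopy and isomorphism, to extendable type D structures up to homotopy equivalence. The structure $\widehat{CFD}(X)$ is extendable, and $\alpha_K$ is the multicurve with $N\simeq\widehat{CFD}(X)$.
\end{thm}

A summand of an extendable structure is extendable. Indeed, the off-diagonal blocks of an extension involve the extra chord $\rho_0$, and products involving $\rho_0$ twice vanish. So a primitive curve with an indecomposable local system has an indecomposable type D structure. By Fitting's lemma, its endomorphism ring in the homotopy category is local.

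Write $N^\vee=\operatorname{Mor}_\cA(N,\cA)$. This right differential module is spanned by elements $n^*\otimes a$, with $a$ starting in the idempotent of $n$, and
\begin{equation}\label{eq:dual}
\partial(n'^*\otimes a)=\sum_{n\to\rho\otimes n'}n^*\otimes\rho a.
\end{equation}
For a right differential module $M$ we have $M\boxtimes N=\operatorname{Hom}_\cA(N^\vee,M)$. Here $\theta=\sum x_n\otimes n$ corresponds to the map $f_\theta(n^*\otimes a)=x_n\cdot a$.

\subsection{A nice diagram}

Choose a nice bordered diagram $\cH=(\bar F,\{a_1,a_2\}\cup\be,\bd,z)$ for $-X$, of genus $h+1$. Every region not containing $z$ is a bigon or a rectangle. Put $M=\widehat{CFA}(\cH)$.

\begin{thm}[{\cite[Chapter 8]{LOT18}, \cite[Theorem 2]{LOT11}}]\label{thm:LOT}
Such a diagram exists and is admissible. The module $M$ is a differential module, whose differential counts provincial curves and whose action counts empty half-strips. Moreover $M\simeq\operatorname{Mor}_\cA(\widehat{CFD}(X),\cA)$.
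\end{thm}

A \emph{half-strip} on $[p,q]$ is a convex immersed quadrilateral missing $z$, with one side that chord, two sides on the arcs $a_j$, and one side on $\bd$. It is \emph{empty} if it covers no other coordinate of the generator. An empty half-strip gives a curve counted by the action, and so it is in fact embedded.

Glue the north edge of $Q$ to an interval of $\partial\bar F$ that contains the ends of the $a_j$ and misses $z$. Let $F=\bar F\cup Q$, with the bands $B_j$ around the arcs $a_j$. Then $F$ is a boundary sum of $T$ and a surface with cut system $\be$. Since $H_1(F)/\langle\be,\bd\rangle=H_1(X)$, condition (C1) holds.

Let $\sigma$ be a representative of $\alpha_K$ made of strands and cups. Define an arc $b_j$ as follows (Figure \ref{fig:Q}). It runs along $B_j$ and lies west of all strands at both feet, so that it crosses each strand of $B_j$ once. From each foot a \emph{leg} of $b_j$ descends into $Q$ and turns west to $\partial Q$. The legs are nested and pass above the bottoms of the cups.

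The disjoint arcs $b_1,b_2$ have the same slopes as the cocores of $B_2,B_1$. After an isotopy of the identification $T=Q\cup B_1\cup B_2$, which may move $\partial T$, we can thus assume that every arc of $\bb\cap T$ is a parallel copy of $b_1$ or $b_2$. We attach $S$ to $F$ as in Section \ref{sec:compare}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\fill[red!10] (0.1,-1.6)--(0.1,-2.2)--(1.9,-2.2)--(1.9,-3.1)--(2.1,-3.1)--(2.1,-2.2)--(4.1,-2.2)--(4.1,-1.6)--cycle;
\draw (-1.2,0) rectangle (7.2,-3.2);
\foreach \p in {0,1,2,3}{\draw[line width=3pt,gray!50] (2*\p-0.5,0)--(2*\p+0.5,0); \node at (2*\p,0.85) {$\p$};}
\draw[red,thick,rounded corners=2pt] (0.1,0.5)--(0.1,-0.45)--(0.9,-0.45)--(0.9,-0.1)--(1.1,-0.1)--(1.1,-0.65)--(0.1,-0.65)--(0.1,-2.2)--(1.9,-2.2)--(1.9,-3.1)--(2.1,-3.1)--(2.1,-2.2)--(4.1,-2.2)--(4.1,0.5);
\draw[blue,thick,rounded corners] (1.7,0.5)--(1.7,-1.1)--(-1.2,-1.1);
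\draw[blue,thick,rounded corners] (5.7,0.5)--(5.7,-1.6)--(-1.2,-1.6);
\node[red] at (0.35,0.3) {$n$}; \node[red] at (4.4,0.33) {$n'$};
\node[blue] at (6.05,-0.9) {$b_2$}; \node at (6.7,-2.8) {$Q$};
\end{tikzpicture}
\caption{A cup on $[0,2]$ with its two fingers, and the legs of $b_2$. The shaded bigon runs from $n'^*\otimes[2,3]$ to $n^*\otimes[0,3]$.}\label{fig:Q}
\end{figure}

Next add two fingers to each cup. One runs from its bottom to the south edge of $Q$. The other runs from just below its west end, at foot $p$, to the north edge between feet $p$ and $p+1$. The fingers miss $b_1\cup b_2$ and the cup remains embedded. Push them so close to $\partial T$ that each tip can be joined to $\partial T$ without crossing $\sigma$ or the multicurve $\gamma$ of Theorem \ref{thm:main}.

\begin{lem}\label{lem:adm}
The multicurve $\sigma$ is admissible. Condition \textup{(C2)} holds for $(\sigma,\bd)$ in $F$, and for $(\gamma,\sigma)$ in $T$.
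\end{lem}

\begin{proof}
The two fingers expose opposite sides of a cup to $\partial T$. So if the boundary of a domain in $T$ runs along an entire cup, in one direction only, then the domain is negative inside one of the fingers. Thus a nonnegative periodic domain for $(\gamma,\sigma)$ has no boundary on $\sigma$, and it vanishes because $\gamma$ is admissible.

Now consider a path in $\sigma$ as in Definition \ref{def:adm}. We may assume that it does not backtrack. It contains no entire cup, so it begins and ends in $Q$ and passes through at most one band. If it passes through one, it is not nullhomologous. If it passes through none, it lies in one embedded cup and is constant. Hence $\sigma$ is admissible.

Finally, take a nonnegative periodic domain as in (C2) for $(\sigma,\bd)$. Collapsing $T$ onto $a_1\cup a_2\cup\partial\bar F$, and $\be'$ onto $\be$, gives a nonnegative periodic domain of $\cH$ with $n_z=0$. This is zero by Theorem \ref{thm:LOT}. So the original domain is supported in $T$ and the thin bigons, and it vanishes too.
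\end{proof}

\subsection{Counting bigons and triangles}

\begin{prop}\label{prop:count}
For every generic almost complex structure there are identifications of chain complexes
\[
\CFh(\sigma\cup\be',\bd)=M\boxtimes N,\qquad\CFh(b_j,\sigma)=N^\vee\iota_j,\qquad\CFh(b_j\cup\be,\bd)=M\iota_j,
\]
under which $f^{b_j}_\theta$ is the restriction of $f_\theta$ to $N^\vee\iota_j$.
\end{prop}

\begin{proof}
We suppress local systems. They weight each polygon below by the parallel transport that appears in the corresponding algebraic term.

\textbf{Step 1: the arcs.} A domain for $(b_j\cup\be,\bd)$ vanishes on $Q$. It is thus a provincial domain of $\cH$, with $b_j$ in place of $a_j$. This gives the third identification.

Label the crossing of $b_j$ with a strand $n$ in $B_j$ by $n^*\otimes\iota_j$. The leg at foot $q$ crosses the continuation of $n$ below a foot $p$ exactly when $p<q$, and we label this point $n^*\otimes[p,q]$. These labels form a basis of $N^\vee\iota_j$.

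In the universal cover of $T$, a lift of $b_j$ meets one band and two copies of $Q$, and a lift of $\sigma$ meets each copy in at most one cup. So the bigons are as follows. Take a cup $n\to[p,p']\otimes n'$ and a leg at a foot $q\ge p'$. The bigon is the part of the cup below the leg, continued along the band to the crossing if $q=p'$. It runs from $n'^*\otimes[p',q]$ to $n^*\otimes[p,q]$, where $[q,q]$ means $\iota_j$. This is \eqref{eq:dual}.

\textbf{Step 2: the index.} Make each rectangle of $\cH$ a Euclidean unit square, and each bigon the quotient of a unit square by a half turn. Make $Q$ Euclidean as well. Away from the region of $z$ the metric is flat, except for one point of curvature $\pi$ in each bigon. The curves $\bd$ are horizontal, and $\be$ and the strands are vertical. Let $b_j$ cross the strands horizontally, and let $\be'$ cross $\be$ horizontally. All corners are now right angles.

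Let $B$ be the domain of an embedded curve of degree $d=h+1$ that is counted in $\CFh(\sigma\cup\be',\bd)$ or in $f_\theta^{b_j}$. Let $\nu$ be its total multiplicity at the cone points. For a cup $c$, let $k_c$ be the signed number of times that $\partial B$ runs eastward along its bottom. This is the multiplicity of $B$ at the tip of the southern finger, so $k_c\ge0$.

By Gauss--Bonnet, $2e(B)$ is $\nu$ plus $1/\pi$ times the turning of the smooth arcs of $\partial B$. The side on $\sigma$ turns by $\pi\sum k_c$. In a triangle, the side on $b_j$ and the $h$ sides on $\be'$ each turn by $+\pi/2$, since each joins a vertical segment to a horizontal corner by a net left turn. For both bigons and triangles, \eqref{eq:index} becomes
\begin{equation}\label{eq:nice}
\mu(B)=\bigl(d-\chi(Z)\bigr)+\nu+\sum_ck_c.
\end{equation}
All terms are nonnegative, and the first vanishes only if $Z$ consists of $d$ disks of degree one.

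\textbf{Step 3: bigons.} Let $\mu(B)=1$. If every $k_c$ is zero, then $B$ vanishes on $Q$. The curve is then a provincial curve of $\cH$, with a strand $n$ in place of $a_j$. These curves give the terms $\partial x\otimes n$.

Otherwise one $k_c$ is $1$ and the other terms of \eqref{eq:nice} vanish. The curve consists of constant strips and one bigon whose boundary passes through the cup $c$ and no other. Removing the inside of the cup leaves a half-strip, and conversely every half-strip on the chord of $c$ can be capped in this way. The curve is embedded exactly when the half-strip is empty. So a cup $n\to\rho\otimes n'$ gives the terms $x\cdot\rho\otimes n'$. This proves the first identification.

\textbf{Step 4: triangles.} Let $\mu(B)=0$. Then the curve consists of $d$ triangles and every $k_c$ is zero. Each triangle is rigid, so we must count convex immersed triangles.

At a point $\Theta^+$, the corner of a triangle fills a thin wedge between $\be$ and $\be'$. The strip between the two sides stays in the triangle until one side ends. There the side on $\bd$ turns across the strip and closes the triangle. So these $h$ components are the small triangles.

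The last triangle has a corner $y\in b_j\cap\sigma$, and its side on $\sigma$ stays on one strand $n$. If $y=n^*\otimes\iota_j$, the same wedge argument shows that it is the small triangle in the band. This contributes $x_n$.

If $y=n^*\otimes[p,q]$, its boundary enters $Q$ once: down the strand at foot $p$, east along the leg, and up at foot $q$. The triangle is then a half-strip on $[p,q]$ capped off in $Q$, and every such half-strip arises.

It remains to decide when the components are disjoint. Homotope a small triangle so that it is nearly constant, at its coordinate of $x_n$, outside a small neighbourhood of the vertex mapping to $\Theta^+$. On that neighbourhood the last triangle is near $y$, and so away from $\be$. Their intersection number is therefore the multiplicity of the half-strip at that coordinate. By positivity of intersections, the curve is embedded exactly when the half-strip is empty. These triangles contribute $x_n\cdot[p,q]$.
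\end{proof}

\subsection{Choosing the cycle}

\begin{prop}\label{prop:theta}
For a suitable choice of grading arrows on $\sigma$, there is a comparison cycle $\theta\in\CFh(\sigma\cup\be',\bd)$.
\end{prop}

\begin{proof}
We have already checked (C1) and (C2).

\textbf{Step 1: a quasi-isomorphism.} Let $\mathcal D$ be the derived category of right differential $\cA$-modules. If $N'$ is a finite bounded type D structure, then $N'^\vee$ is an iterated cone of projective modules. Morphisms from $N'^\vee$ in $\mathcal D$ are then homotopy classes of module maps. This property passes to homotopy equivalent structures, summands and cones. It holds for $N$, because $\widehat{CFD}$ of an admissible diagram is bounded \cite[Chapter 6]{LOT18}.

Theorems \ref{thm:HRW} and \ref{thm:LOT} therefore give a cycle $\theta\in M\boxtimes N$ for which $f_\theta\colon N^\vee\to M$ is a quasi-isomorphism. By Proposition \ref{prop:count} this implies (C4). Write $\theta=\sum\theta_i$ with $\theta_i\in M\boxtimes N_i$. It remains to arrange (C3).

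\textbf{Step 2: homogeneity.} Group the generators in $\theta_i$ into classes, putting two together if an ordinary domain of index zero joins them. This writes $\theta_i=\sum_k\theta_{i,k}$. Generators in different classes have no common term in their differentials, so each $\theta_{i,k}$ is a cycle.

In $\mathcal D$, the endomorphisms $\operatorname{pr}_i\circ f_\theta^{-1}\circ f_{\theta_{i,k}}$ of $N_i^\vee$ sum to the identity. The endomorphism ring is local, so one of them is invertible. Replace $\theta_i$ by the corresponding $\theta_{i,k}$. This composes $f_\theta$ with a block triangular automorphism of $N^\vee$, so the result is still a quasi-isomorphism. After doing this for each $i$, every $\theta_i$ lies in a single class.

\textbf{Step 3: periodic domains.} By (C1), the ordinary periodic domains in $F$ for $(\sigma_i\cup\be',\bd)$ are the multiples of one domain $P_i$, whose boundary runs once along $\sigma_i$. We claim that $\mu(P_i)=0$ at the generators in $\theta_i$.

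Suppose not. Choose a power $m$ of $2$ larger than the rank of $E_i$. Let $\widehat N_i$ be the type D structure of the $m$-fold cover of $\sigma_i$, or equivalently of $\sigma_i$ with the local system $E_i\otimes\F[\Z/m]$. Fix a generator $t_0$ in $\theta_i$ and a lift of it to the cover.

Since $\mu(P_i)\neq0$, a domain starting at $t_0$ is determined by its end and its index. So each generator in $\theta_i$ is joined to $t_0$ by a unique domain of index zero, and each term in the differential of such a generator by a unique domain of index one. Lifting the boundaries of these domains selects lifts of all these generators, compatibly with the differential. Thus $\theta_i$ lifts to a cycle in $M\boxtimes\widehat N_i$, and $f_{\theta_i}$ factors through $\widehat N_i^\vee$.

Now $f_{\theta_i}$ is split injective in $\mathcal D$. Also $\widehat N_i$ is an iterated cone of copies of $N_i$, so Step 1 applies to it. Hence $N_i$ is a retract of $\widehat N_i$ up to homotopy.

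But $E_i\otimes\F[\Z/m]$ is induced from the subgroup $m\Z$ of $\Z$. It is therefore a sum of modules $\F[t]/(u(t^m))=\F[t]/(u(t)^m)$, with each $u$ a prime power. These are indecomposable of rank at least $m$. By Krull--Schmidt and Theorem \ref{thm:HRW}, $E_i$ would be isomorphic to one of them, which is impossible. This proves the claim.

\textbf{Step 4: arrows.} By (C1), we can choose the arrow from $\sigma_0$ to $\sigma_i$ so that a domain joins a generator in $\theta_0$ to one in $\theta_i$. Label the arrow so that this domain has index zero. The periodic domains, with arrows allowed, are generated by conjugates of the $P_i$, and so they have index zero. This is (C3).
\end{proof}

\section{Knot Floer homology of satellite knots}\label{sec:proof}

We apply Proposition \ref{prop:compare} twice. The first application computes $\cC(\sigma)$, and the second passes to the given multicurve $\gamma$.

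\begin{lem}\label{lem:sigma}
The complex $\cC(\sigma)$ is bigraded homotopy equivalent to the dual of $CFK_\cR(P(K))$.
\end{lem}

\begin{proof}
The solid torus is built from $\Sigma\times[0,1]$ with handles along $\bb$ on top and along $\ba$ on the bottom. Its boundary is at the bottom. Turning $\cH$ upside down builds $X$ with handles along $\be$ on top and along $\bd$ on the bottom. Its boundary is at the top. Both boundaries are $T$ with a disk added, and they are glued by the identity of $T$.

The one-handles dual to $\ba$ and to $\be$ have feet in disjoint parts of that disk. Amalgamating the two splittings therefore gives the diagram $(\Sigma^+,\bd\cup\ba,\bb\cup\be)$ of $S^3$. The arcs joining $w$ to $z$ in $S\setminus\ba$ and in $\Sigma\setminus\bb$, which define $P$, persist in it. So with $w$ and $z$ this is an ordinary Heegaard diagram for $P(K)$, and $\cC(\bd)$ is the dual of $CFK_\cR(P(K))$. Now apply Propositions \ref{prop:compare} and \ref{prop:theta}.
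\end{proof}

\begin{lem}\label{lem:gamma}
For a suitable choice of grading arrows on $\gamma$, there is a comparison cycle $\theta\in\CFh(\gamma,\sigma)$, where $h=0$.
\end{lem}

\begin{proof}
Condition (C1) is immediate, and (C2) is part of Lemma \ref{lem:adm}.

Lift the homotopic curves $\gamma_i$ and $\sigma_i$ to circles $\tilde\gamma_i$ and $\tilde\sigma_i$ in the corresponding annular cover of $T$. These circles are embedded. Otherwise a lift to the universal cover would contain a simple loop, and the disk it bounds would contradict admissibility. By (C2), the domain between the two circles has multiplicities of both signs. For a suitable area form on the annulus they are therefore Hamiltonian isotopic.

Let $\theta_i\in\CFh(\tilde\gamma_i,\tilde\sigma_i)$ be the continuation element of this isotopy, using the isomorphism of local systems. It is a homogeneous cycle, and multiplication by it is a quasi-isomorphism $\CFh(\tilde b,\tilde\gamma_i)\to\CFh(\tilde b,\tilde\sigma_i)$ for every lift $\tilde b$ of an arc $b$ \cite[Section 8]{Sei08}.

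Every bigon or triangle in $T$ with a corner in $\theta_i$ lifts to the annulus. Also $\CFh(b,\gamma_i)=\bigoplus_{\tilde b}\CFh(\tilde b,\tilde\gamma_i)$, and likewise for $\sigma_i$. Hence $\theta=\sum\theta_i$ is a cycle in $\CFh(\gamma,\sigma)$ satisfying (C4).

Carry the arrows of $\sigma$ along the homotopy to $\gamma$, and label them so that all the $\theta_i$ are joined by domains of index zero. The periodic domains are generated by conjugates of two kinds of domains. The first are the annuli between $\gamma_i$ and $\sigma_i$, which have index zero. The second are the domains bounded by $\sigma_i$ alone, for $i>0$. These are the $P_i$ of Proposition \ref{prop:theta}. Their index does not depend on the base generator, since their boundary lies on one attaching set, so it is zero. This proves (C3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gamma} and Proposition \ref{prop:compare} with $h=0$, the complex $\cC(\gamma)$ is bigraded and is bigraded homotopy equivalent to $\cC(\sigma)$, for any generic almost complex structure. By Lemma \ref{lem:sigma}, it is equivalent to the dual of $CFK_\cR(P(K))$. Dualizing proves the theorem. Neither comparison cycle depends on the pattern, so the grading arrows do not either.
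\end{proof}

\end{document}
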